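# Local time profile of diffusion with stochastic resetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal, Chatterjee, Reuveni and Kundu studied the local time of a resetting Brownian particle at its resetting point, and asked about other positions, space-time correlations and joint distributions. Here we determine the law of the whole local time profile, for any bounded Lipschitz force, with or without an absorbing boundary. Together with one integer variable that counts resets, the profile is a Markov process in space. This gives the joint distribution at any number of points explicitly, as a Laplace transform in time. For constant drift we prove three long-time results. The profile converges uniformly to a Gaussian field with explicit covariance. A single parameter decides exactly where the Gaussian law fails, and there a compound Poisson law replaces it. Finally, for trajectories that survive the boundary, the most visited point undergoes a transition. Above a critical resetting rate it stays within a distance of order $1/t$ of the resetting point. Below this rate it detaches and fluctuates on the scale $t^{-1/3}$, following Chernoff's distribution.

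## I. Introduction

The local time $L(x,t)$ is the time per unit length that a particle has spent near $x$ up to time $t$. Its value at one point measures exposure to a single reactive site. Other questions concern the whole profile $x\mapsto L(x,t)$, such as how the exposures to two sites are correlated, or which site receives the most.

For diffusion with stochastic resetting [1,2], Pal, Chatterjee, Reuveni and Kundu [3] computed the statistics of the local time at the resetting point. They treated free and biased diffusion, with and without an absorbing boundary, and argued that resetting makes the fluctuations asymptotically Gaussian. They left open the dependence on position, the space-time correlations and the joint distribution.

Later work has treated the local time up to first passage [4] and the inverse local time at the origin [5]. Large deviations are known for additive functionals [6,7] and for the empirical density [8]. Zamparo [9] proved central limit theorems and large deviation principles for additive functionals under general resetting protocols, without absorption. The closest work on the profile itself is by Fitzsimmons, Marcus and Rosen [10,11]. For Markov processes that are reborn after each death, they obtained moduli of continuity and generalized Ray–Knight theorems. The latter are isomorphism identities, which relate the local time to squares of auxiliary Gaussian fields.

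In this paper we describe the profile directly, by a stochastic differential equation in space. The tools for this step are classical: the description of diffusion local times by Ray and Knight [12,13], the additivity of squared Bessel processes [14], and the Sturm–Liouville calculation of their Laplace functionals [15]. We use the equation to answer the three questions of Ref. [3]. We then turn to two problems that central limit theorems at fixed points cannot reach: the edges of the profile and its maximum. To our knowledge, the explicit joint distribution, the limit laws for the profile and the transition of the most visited point are new.

The paper is organized as follows. Section II defines the model, and Sec. III gives the exact law of the profile. Section IV states the long-time results, and Sec. V specializes them to the infinite and semi-infinite domains. We conclude in Sec. VI. The proofs are in the appendices.

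## II. The model

The particle starts at the origin and is returned there at Poisson rate $r>0$. Between resets it obeys

$$dX=F(X)\,dt+\sqrt{2D}\,dW, \tag{1}$$

where $W$ is a standard Brownian motion and $F$ is bounded and Lipschitz. We set $D=1$. It is restored by $t\to Dt$, $r\to r/D$, $F\to F/D$ and $L\to DL$.

An absorbing boundary is placed at $-b$, so the domain is $\Omega=(-b,\infty)$. The distance $b$ is called $x_0$ in Ref. [3], and $b=\infty$ means that there is no boundary. We write $\zeta$ for the absorption time and $P_t=P(\,\cdot\,|\,\zeta>t)$ for the law conditioned on survival. The jointly continuous local time, and its inverse at the origin, are

$$L(x,t)=\int_0^t dt'\,\delta[X(t')-x],\qquad \tau_\ell=\inf\{t:L(0,t)>\ell\}. \tag{2}$$

We say that $y$ lies *beyond* $x$ if the two are on the same side of the origin and $|y|>|x|$.

## III. Local time profile: general formulation

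### A. Exact law of the profile

Let $\alpha>-r$ be a Laplace variable and put $q=r+\alpha$. On each side of the origin, let $\phi$ be the bounded solution of $\phi''+F\phi'=q\phi$ with $\phi(0)=1$, and with $\phi(-b)=0$ if $b$ is finite. With $w(x)=\exp\int_0^xF$, define

$$\psi=w\phi,\qquad A=w\phi^2,\qquad S(x)=\left|\int_0^x\frac{dy}{A(y)}\right|,\qquad c=\phi'(0^-)-\phi'(0^+). \tag{3}$$

Let $\Psi(x)$ be the integral of $\psi$ over all points beyond $x$. Put $\Psi_\pm=\Psi(0^\pm)$ and $\Phi=c-r(\Psi_++\Psi_-)$.

We now construct a random function $Z$ on $\Omega$. Place marks according to a Poisson process of intensity $r\ell\,\psi(y)\,dy$, and let $N(x)$ be the number of marks beyond $x$. The marks represent the positions from which resets occurred. On each side, with $u=|x|$ playing the role of time, let $Z$ be the unique nonnegative solution of

$$dZ=\left[N+Z\,\partial_u\ln A\right]du+\sqrt{2Z}\,dW_\pm(u),\qquad Z(0)=\ell . \tag{4}$$

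The Brownian motions $W_\pm$ are independent of each other and of the marks. We denote the average by $\mathbb E_\ell$, or by $\mathbb E_{\ell,y}$ if one extra mark is placed at $y$.

Our first result, proved in Appendix A, is that for every nonnegative measurable functional $f$,

$$\left\langle e^{-\alpha\tau_\ell}f[L(\cdot,\tau_\ell)];\,\tau_\ell<\zeta\right\rangle=e^{-\ell\Phi}\,\mathbb E_\ell f[Z], \tag{5}$$

and, for $\alpha>0$,

$$\int_0^\infty dt\,e^{-\alpha t}\left\langle f[L(\cdot,t)];\,t<\zeta\right\rangle=\int_0^\infty d\ell\,e^{-\ell\Phi}\int_\Omega dy\,\psi(y)\,\mathbb E_{\ell,y}f[Z]. \tag{6}$$

In Eq. (6), $\ell$ is the local time at the origin and $y$ is the final position. This identity determines the law of the profile at every observation time.

### B. Joint distribution at several points

Given their number, the marks beyond $x$ are independent with density $\psi/\Psi(x)$. Moving outwards, each mark is therefore passed at rate $\psi/\Psi$, and the pair $(Z,N)$ is a Markov process in $|x|$.

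To write its transition kernel, take $x'$ beyond $x$ and define

$$a=\frac{A(x')}{A(x)},\qquad g=A(x')\,[S(x')-S(x)],$$

$$\pi_0=\left|\int_x^{x'}dy\,\frac{\psi(y)}{\Psi(x)}\,\frac{S(x')-S(y)}{S(x')-S(x)}\right|,\qquad \pi_2=\frac{\Psi(x')}{\Psi(x)},\qquad \pi_1=1-\pi_0-\pi_2 .$$

The kernel is the finite sum (Appendix A)

$$T_{x,x'}(z,n;dz',n')=\sum_{j=n'}^{n}\frac{n!\;\pi_0^{\,n-j}\,\pi_1^{\,j-n'}\,\pi_2^{\,n'}}{(n-j)!\,(j-n')!\,n'!}\,\mathcal B_j(dz'), \tag{7}$$

$$\mathcal B_j(dz')=\frac1g\left(\frac{z'}{az}\right)^{\frac{j-1}{2}}e^{-(az+z')/g}\,I_{j-1}\!\left(\frac{2\sqrt{azz'}}{g}\right)dz'+\delta_{j0}\,e^{-az/g}\,\delta_0(dz'). \tag{8}$$

Here $I_j$ is the modified Bessel function, and $z=0$ is understood as a limit.

Now take points $x_{-k'}<\dots<x_0=0<\dots<x_k$. Equation (6) gives

$$\int_0^\infty dt\,e^{-\alpha t}P\big[L(x_i,t)\in dz_i\ \text{for all } i,\ t<\zeta\big]
=e^{-cz_0}dz_0\sum_{n_++n_-\ge1}(n_++n_-)(rz_0)^{n_++n_--1}\prod_\pm\frac{\Psi_\pm^{n_\pm}}{n_\pm!}\,\mathcal T_\pm . \tag{9}$$

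Here

$$\mathcal T_+=\sum_{n_1,\dots,n_k}\prod_{i=1}^kT_{x_{i-1},x_i}(z_{i-1},n_{i-1};dz_i,n_i),\qquad n_0=n_+,$$

and $\mathcal T_-$ is the same expression on the left.

For free diffusion on the line, with $\kappa=\sqrt{r+\alpha}$ and $d=|x'-x|$, the coefficients are

$$c=2\kappa,\quad \Psi_\pm=\frac1\kappa,\quad a=e^{-2\kappa d},\quad g=\frac{1-a}{2\kappa},\quad \pi_0=\tanh\frac{\kappa d}{2},\quad \pi_2=e^{-\kappa d}. \tag{10}$$

If only the origin is observed, Eq. (9) sums to $(2/\kappa)e^{-2\alpha z_0/\kappa}dz_0$. This is the transform that is inverted in Ref. [3].

## IV. Local time profile at long times

From here on $F=\lambda$ is constant, with $\lambda>-rb$. This allows any drift on the line and any $\lambda\ge0$ with a boundary, so it includes all four resetting cases of Ref. [3]. We fix $\alpha=-\theta$ through

$$q=r-\theta,\quad \omega=\sqrt{\lambda^2+4q},\quad \mu=\frac{\omega-\lambda}{2},\quad \nu=\frac{\omega+\lambda}{2},\quad \theta=re^{-\nu b}. \tag{11}$$

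There is a unique solution $\theta\in[0,r)$, and it is the decay rate of the survival probability (Appendix C). On the line, $\theta=0$. Note that $\mu\nu=q$.

Let $\chi(x)=e^{-\omega x/2}$ for $x\ge0$, and $\chi(x)=\sinh[\omega(x+b)/2]/\sinh(\omega b/2)$ for $x\le0$. The latter becomes $e^{\omega x/2}$ when $b=\infty$. Then

$$\psi=e^{\lambda x/2}\chi,\qquad A=\chi^2,\qquad S=\frac{2\sinh(\omega|x|/2)}{\omega\chi},\qquad c=\frac{\omega}{1-e^{-\omega b}}. \tag{12}$$

We also need

$$h(x)=\frac{r-\theta e^{-\nu x}}{q},\qquad m=h\psi,\qquad p_0=\frac{1}{\int_\Omega m},\qquad p=p_0m,\qquad \gamma=AS. \tag{13}$$

Below, $\Rightarrow$ denotes convergence in distribution under $P_t$ as $t\to\infty$. The results of this section are proved in Appendices B–E.

### A. Gaussian field

Define a symmetric function $\Gamma(x,y)$ that vanishes when $x$ and $y$ are on opposite sides of the origin. When $y$ is equal to or beyond $x$, set

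$$\Gamma(x,y)=S(x)\,[m(x)A(y)+A(x)m(y)]. \tag{14}$$

With $\Gamma_1(x)=\int\Gamma(x,y)\,dy$ and $\Gamma_2=\int\Gamma_1$, put

$$C(x,y)=p_0\big[\Gamma(x,y)-p(x)\Gamma_1(y)-p(y)\Gamma_1(x)+p(x)p(y)\Gamma_2\big]. \tag{15}$$

Then

$$\frac{L(x,st)-st\,p(x)}{\sqrt t}\Rightarrow\mathcal G(x,s),\qquad \langle\mathcal G(x,s)\,\mathcal G(y,s')\rangle=\min(s,s')\,C(x,y), \tag{16}$$

where $\mathcal G$ is a centered Gaussian field and $C(x,x)>0$. The convergence holds in the supremum norm over all of $\Omega$, jointly for any finite set of values $s\in(0,1]$.

The case $x=0$, $s=1$ is the Gaussian law of Ref. [3]. Uniform central limit theorems for ergodic diffusions without resetting are given in Ref. [16].

### B. Edges of the profile

Now let the observation point $x_t\in\Omega$ depend on time in any deterministic way, and define

$$n_t=\frac{t\,p(x_t)}{\gamma(x_t)}, \tag{17}$$

with $n_t=\infty$ if $x_t=0$. This parameter measures the number of excursions from the origin that reach $x_t$. It decides exactly where the Gaussian law holds:

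$$\frac{L(x_t,t)-t\,p(x_t)}{\sqrt{t\,C(x_t,x_t)}}\Rightarrow\mathcal N(0,1)\quad\text{if and only if}\quad n_t\to\infty . \tag{18}$$

If instead $n_t\to n<\infty$, then $L(x_t,t)/\gamma(x_t)$ converges to the compound Poisson law

$$e^{-n}\delta_0(dz)+e^{-n-z}\sqrt{n/z}\;I_1(2\sqrt{nz})\,dz . \tag{19}$$

This happens at $x_t=\mu^{-1}\ln t+O(1)$ on the right. On the left it happens at $x_t=-\nu^{-1}\ln t+O(1)$ if $b=\infty$, and otherwise at a distance of order $1/t$ from the boundary.

At the right edge, the entire outer profile $\{L(x_t+u,t)\}_{u\ge0}$ converges in total variation to the solution of

$$dZ=(N-\omega Z)\,du+\sqrt{2Z}\,dW,\qquad N\to N-1\ \text{at rate }\mu N . \tag{20}$$

The initial state is a sum of a Poisson number, with mean $n$, of independent contributions. Each adds to $Z$ an exponential variable of mean $1/\omega$ and, independently, adds one to $N$ with probability $\nu/\omega$.

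### C. The most visited point

Let $\hat x_t$ be a point where $L(\cdot,t)$ is largest, and let $B$ be a standard two-sided Brownian motion. The slopes of the mean profile at the origin are

$$\sigma_+=-m'(0^+)=\mu-\frac{\theta}{\mu},\qquad \sigma_-=m'(0^-)=c-\sigma_+>0 . \tag{21}$$

There are three regimes, according to the sign of $\sigma_+$.

*Pinned regime, $\theta<\mu^2$.* Let $\Xi(y)=\sqrt2B(y)-\sigma_\pm|y|$, where $\pm$ is the sign of $y$. Then

$$p_0t\,\hat x_t\Rightarrow\operatorname*{argmax}_y\,\Xi(y), \tag{22}$$

and for $z\ge0$,

$$P_t\big[\max_xL(x,t)-L(0,t)\le z\big]\to(1-e^{-\sigma_+z})(1-e^{-\sigma_-z}). \tag{23}$$

*Detached regime, $\theta>\mu^2$.* The mean profile peaks at $x_*=\nu^{-1}\ln(\omega/\mu)-b>0$, and

$$\tfrac12\big[\mu^2\omega^2p(x_*)\,t\big]^{1/3}(\hat x_t-x_*)\Rightarrow\operatorname*{argmax}_y\,[B(y)-y^2]. \tag{24}$$

The limit is the distribution that Chernoff found in the estimation of a mode [17].

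*Critical point, $\theta=\mu^2$.* Equation (24) holds with $x_*=0$ and with the maximum taken over $y\ge0$ only.

## V. Explicit results in the two geometries

### A. Infinite domain

Here $\theta=0$ and $p(x)=(r/\omega)\,e^{(\lambda x-\omega|x|)/2}$ is the steady state. Equation (15) becomes

$$C(x,y)=\frac{p(x)p(y-x)+p(y)p(x-y)}{r}-p(x)p(y)\left[\frac{4}{\omega^2}+\frac{|x|+|y|}{\omega}\right]. \tag{25}$$

The same function governs the covariance at finite times (Appendix D):

$$\operatorname{Cov}[L(x,t),L(y,t')]=\min(t,t')\,C(x,y)+O(1), \tag{26}$$

uniformly in all four arguments. At the origin, $C(0,0)=2r(\lambda^2+2r)/(\lambda^2+4r)^2$, which agrees with the variance in Ref. [3].

By Eq. (26), the correlation coefficient at one point and two large times $t<t'$ is asymptotically $\sqrt{t/t'}$. In space, the correlation changes sign. For $\lambda=0$,

$$C(0,x)=\tfrac14\,e^{-\sqrt r|x|}\left(e^{-\sqrt r|x|}-\tfrac12\sqrt r\,|x|\right), \tag{27}$$

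which is negative beyond $|x|\approx0.853\sqrt{D/r}$.

The most visited point is always pinned in this geometry, with $\sigma_+=\mu$ and $\sigma_-=\nu$. At the right edge $n_t\simeq rt\,e^{-\mu x_t}$. For $\lambda=0$, the atom in Eq. (19) therefore reproduces the known Gumbel law of the maximal displacement (see Ref. [18]).

### B. Semi-infinite domain with an absorbing boundary

The final position of a surviving particle follows the quasi-stationary density [2], which is proportional to $\psi$ and always peaks at the resetting point. The local time follows $h\psi$ instead, as is usual for time averages conditioned on survival [19]. The factor $h$ favors points far from the boundary, and it can move the peak.

Take $\lambda\ge0$. The quantity $\mu^2-\theta=\mu\omega-r$ increases with $q$, and $q$ increases with $b$ (Appendix C). Setting $\mu\omega=r$ in Eq. (11), we find that the most visited point is pinned for $b>b_c$ and detached for $b<b_c$, where

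$$b_c=\frac{\ln(2+\lambda/\mu_c)}{\lambda+\mu_c},\qquad \mu_c=\frac{\sqrt{\lambda^2+8r}-\lambda}{4}. \tag{28}$$

Without drift, and with $D$ restored, the critical resetting rate is

$$r_c=2(\ln2)^2\,D/b^2\approx0.961\,D/b^2 . \tag{29}$$

As $r$ decreases through $r_c$, the fluctuations of $\hat x_t$ change from order $t^{-1}$ to order $t^{-1/3}$.

## VI. Conclusions

We have found the law of the full local time profile of diffusion with resetting. Resetting enters the Ray–Knight equation (4) through a source term $N(x)$, the number of resets that occurred beyond $x$. This gives the joint distribution (9). At long times it gives the Gaussian field (16), of which the Gaussian law of Ref. [3] is one marginal.

The profile also has non-Gaussian features. Its edges obey the compound Poisson law (19). Its maximum obeys Eq. (22) or Eq. (24), and an absorbing boundary produces a sharp transition between the two.

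Some questions remain. We have not inverted Eq. (9) in time. The long-time results assume constant drift and exclude a strong drift towards the boundary, $\lambda\le-rb$. It would also be interesting to find the crossover between Eqs. (22) and (24) when $r\to r_c$ and $t\to\infty$ together.

## Appendix A: Derivation of Eqs. (5)–(9)

Finite measures on nonnegative profiles are determined by their Laplace functionals. It therefore suffices to take $f[L]=e^{-\int VL}$, with $V\ge0$ continuous and compactly supported in $\Omega$. Define $\phi_V$ and $c_V$ like $\phi$ and $c$, with $q$ replaced by $q+V$.

**The particle.** Without resetting, the Green function from the origin with killing rate $q+V$ is $w(y)\phi_V(y)/c_V$ [20]. In particular, $\psi$ is integrable. Adding $k\delta(x)$ to $V$ replaces $c_V$ by $c_V+k$. Inverting in $k$ gives

$$\int_0^\infty dt\,\big\langle e^{-qt-\int VL};\,L(0,t)\in d\ell,\ X(t)\in dy,\ t<\zeta\big\rangle_{r=0}=e^{-c_V\ell}\,w(y)\phi_V(y)\,d\ell\,dy . \tag{A1}$$

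We also have

$$\big\langle e^{-q\tau_\ell-\int VL(\cdot,\tau_\ell)};\,\tau_\ell<\zeta\big\rangle_{r=0}=e^{-c_V\ell}. \tag{A2}$$

Indeed, the left side is exponential in $\ell$ by the strong Markov property, and its integral over $\ell$ is the Green function at the origin, $1/c_V$.

Now cut a trajectory at its $n$ resets. Each completed piece contributes $r$ times Eq. (A1). The last piece contributes Eq. (A2) in the case of Eq. (5), and Eq. (A1) in the case of Eq. (6). The local times of the pieces at the origin add up to $\ell$, so they range over a simplex of volume $\ell^n/n!$. Summing over $n$, the left sides of Eqs. (5) and (6) are respectively

$$\Lambda(\ell)=\exp\Big[-\ell c_V+r\ell\int w\phi_V\Big]\qquad\text{and}\qquad\int_0^\infty d\ell\,\Lambda(\ell)\int w\phi_V . \tag{A3}$$

**The process $Z$.** We work on $x>0$, the other side being the same in the variable $|x|$. The ratio $\rho=\phi_V/\phi$ satisfies $(A\rho')'=AV\rho$ and is constant beyond the support of $V$. Hence $v=-\rho'/\rho$ is nonnegative, vanishes beyond that support, and obeys

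$$v'=v^2-(\ln A)'\,v-V .$$

Fix the marks. By Itô's formula and Eq. (4),

$$\exp\Big[-v(x)Z(x)-\int_0^xVZ+\int_0^xvN\Big] \tag{A4}$$

has zero drift. It is bounded, so it is a martingale. We equate its means at the origin and beyond the support of $V$. Using $e^{-\int vN}=\prod_i\rho(Y_i)$, where $Y_i$ are the marks, and combining the two sides, we get

$$\mathbb E\big[e^{-\int VZ}\,\big|\,\text{marks}\big]=e^{-\ell(c_V-c)}\prod_i\rho(Y_i).$$

The Poisson average of the product is $\exp[r\ell\int\psi(\rho-1)]$, and an extra mark contributes $\rho(y)$. Since $\psi\rho=w\phi_V$, the right sides of Eqs. (5) and (6) are also given by Eq. (A3).

**The kernel.** Use the martingale (A4) on $[x,x']$, with $V=0$ and $\rho(y)=1+kA(x')[S(x')-S(y)]$. Then $v(x')=k$, and

$$\mathbb E\big[e^{-kZ(x')}\,\big|\,Z(x)=z,\ \text{marks}\big]=e^{-kaz/(1+kg)}\prod_{Y_i>x}\frac{\rho(\min(Y_i,x'))}{1+kg}. \tag{A5}$$

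Give a weight $\xi$ to each mark beyond $x'$, and average over the positions of the marks. Each factor in the product becomes $\pi_0+(\pi_1+\pi_2\xi)/(1+kg)$.

The power series of the Bessel function shows that $\mathcal B_j$ has Laplace transform $(1+kg)^{-j}e^{-kaz/(1+kg)}$. A multinomial expansion therefore gives Eq. (7).

Finally, in Eq. (6) the configurations with $n=n_++n_-$ marks, including the extra one, have total weight

$$e^{-c\ell}\,\frac{(r\ell)^{n-1}}{(n-1)!}\binom{n}{n_+}\Psi_+^{n_+}\Psi_-^{n_-}.$$

Given $\ell$ and $n_\pm$, the two sides are independent. This proves Eq. (9).

## Appendix B: Moments and fluctuations of $Z$

Here $q=r-\theta$. Integrals from $0$ to $x$ are taken outwards, and $\lesssim$ means "at most a constant times."

**Mean and covariance.** Let $H=m/A=h/\phi$. Since $h''+\lambda h'-qh=-r$, the function $AH'=w(h'\phi-h\phi')$ has derivative $-r\psi$ on each side. It vanishes at both ends of $\Omega$ and jumps by $c$ at the origin, where $h=1$. Therefore

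$$dH=r\Psi\,dS,\qquad \Phi=0 . \tag{B1}$$

Put $M_\ell=Z-\ell m$. Equations (4) and (B1) give

$$\frac{M_\ell}{A}=J+K,\qquad J(x)=\int_0^x(N-r\ell\Psi)\,dS,\qquad K(x)=\int_0^x\frac{\sqrt{2Z}}{A}\,dW_\pm . \tag{B2}$$

Given the marks, $K$ is a square-integrable martingale. So $\mathbb E_\ell Z=\ell m$, and $J$ and $K$ are uncorrelated.

The covariance of $N$ at two points on one side is $r\ell\Psi$ at the outer point. For $y$ equal to or beyond $x$, it follows that

$$\mathbb E_\ell J(x)J(y)=2\ell\int_0^xS\,dH+\ell S(x)[H(y)-H(x)],\qquad \mathbb E_\ell K(x)K(y)=2\ell\int_0^xH\,dS .$$

The sum is $\ell S(x)[H(x)+H(y)]$. Hence $Z$ has covariance $\ell\,\Gamma$.

**One-point law.** Averaging Eq. (A5), started from the origin, over the Poisson marks and using Eq. (B1) gives

$$\mathbb E_\ell\big[e^{-kZ(x)}\xi^{N(x)}\big]=\exp\left[-\ell\,\frac{km+r\Psi(1-\xi)}{1+k\gamma}\right]. \tag{B3}$$

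So $(Z,N)$ is a sum of a Poisson number, with mean $\ell m/\gamma$, of independent pairs. Each pair consists of an exponential variable of mean $\gamma$ and an independent Bernoulli variable of mean $r\Psi\gamma/m$.

**Uniform bounds.** Apply Minkowski's inequality to $J$ and Doob's inequality to $K$. The supremum of $|M_\ell|/A$ between $0$ and $x$ then has $L^2$ norm at most

$$\sqrt\ell\,\beta(x),\qquad \beta(x)=\int_0^x\sqrt{r\Psi}\,dS+2\Big(2\int_0^xH\,dS\Big)^{1/2}.$$

By Eq. (12), $A\beta\lesssim e^{-\mu x/2}$ as $x\to\infty$, and $A\beta\lesssim e^{-\nu|x|/2}$ as $x\to-\infty$ when $b=\infty$. Near a boundary, $A$, $\Psi$ and $m$ are all of order $(x+b)^2$, so $A\beta\lesssim(x+b)^{3/2}$.

Divide each side into intervals on which $A$ halves. The resulting bounds on $M_\ell$ decrease geometrically from one interval to the next. With $\|f\|=\sup_x(1+x^2)|f(x)|$, we obtain

$$\mathbb E_\ell\|M_\ell\|^2\lesssim\ell . \tag{B4}$$

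The constant can be made arbitrarily small by restricting the supremum to the complement of a large compact subset of $\Omega$.

The same two inequalities apply to increments, and $A$ is locally Lipschitz. For each fixed $\bar x\in\Omega$ this gives

$$\mathbb E_\ell\sup_{|x-\bar x|\le\delta}|M_\ell(x)-M_\ell(\bar x)|^2\lesssim\ell\min(\delta,1). \tag{B5}$$

**Gaussian limits.** We use the martingale central limit theorem [21]. It states that continuous martingales started at zero, whose quadratic variations converge in probability to a deterministic continuous function, converge to the correspondingly time-changed Brownian motion.

By Eq. (B4), $Z/\ell\to m$ uniformly, in probability. The theorem therefore applies to $K/\sqrt\ell$ on compact sets. The family $J/\sqrt\ell$ is tight there by Kolmogorov's criterion, because $\mathbb E_\ell|J(x)-J(y)|^2\lesssim\ell|x-y|^2$. Together with the remark after Eq. (B4), this makes $M_\ell/\sqrt\ell$ tight in the norm $\|\cdot\|$.

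By Eq. (A3), the laws of $Z$ form a convolution semigroup in $\ell$. The ordinary central limit theorem then identifies the finite-dimensional limits. Hence, as $\ell\to\infty$,

$$M_\ell/\sqrt\ell\to G\quad\text{in distribution, in the norm }\|\cdot\|, \tag{B6}$$

where $G$ is centered Gaussian with covariance $\Gamma$.

In a window of width $\delta\to0$ around $\bar x$, the variations of $J$ and $A$ contribute only $O(\delta\sqrt\ell)$ to $M_\ell$. Applying the martingale theorem to $K$ in this window gives

$$\frac{M_\ell(\bar x+\delta y)-M_\ell(\bar x)}{\sqrt{2\ell\,m(\bar x)\,\delta}}\to B(y) \tag{B7}$$

in distribution, locally uniformly in $y$. For $\bar x=0$ we have used the independence of the two sides.

## Appendix C: Survival and passage to a fixed time

**The decay rate.** Let $b<\infty$, and let $Q_0(x,t)$ be the survival probability from $x$ without resetting. Then

$$r\int_0^\infty dt\,e^{-qt}Q_0(x,t)=\frac rq\big[1-e^{-\nu(x+b)}\big]. \tag{C1}$$

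At $x=0$ this decreases strictly with $q$ and increases with $b$. It is less than one at $q=r$. As $q\to0$ it tends to infinity if $\lambda\ge0$, and to $rb/|\lambda|>1$ otherwise. So it equals one at a unique $q\in(0,r)$, which increases with $b$. This condition is Eq. (11), and for this $q$ the right side of Eq. (C1) is $h(x)$.

Let $\mathcal Q(x,t)$ be $e^{\theta t}$ times the survival probability with resetting. Conditioning on the first reset gives

$$\mathcal Q(x,t)=e^{-qt}Q_0(x,t)+\int_0^tds\,re^{-qs}Q_0(x,s)\,\mathcal Q(0,t-s).$$

At $x=0$ the kernel is a probability density with finite mean, and the first term is decreasing and integrable. The key renewal theorem [22] gives $\mathcal Q(0,t)\to\mathcal Q_\infty\in(0,\infty)$. Since $Q_0\le1$, it follows that $\mathcal Q(x,t)\to\mathcal Q_\infty h(x)$ uniformly in $x$.

**Change of measure.** We have $h''+\lambda h'+r[h(0)-h]=-\theta h$ and $h(-b)=0$. Hence $e^{\theta t}h(X(t))\mathbf 1_{t<\zeta}$ is a martingale of mean one. Let $\hat P$ be the Doob transform that has this density up to each time $t$. For $b=\infty$ we simply put $\hat P=P$.

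Since $h(0)=1$ and $\Phi=0$, Eq. (5) with $\alpha=-\theta$ says that $L(\cdot,\tau_\ell)$ has exactly the law of $Z$ under $\hat P$. By the strong Markov property, $M_\ell=L(\cdot,\tau_\ell)-\ell m$ has centered, stationary, independent increments in $\ell$.

Two facts connect $\hat P$ with $P_t$. Both are trivial if $b=\infty$.

*(i) The two laws of the path up to time $t-\sqrt t$ agree asymptotically in total variation.* By the Markov property, the $L^1$ distance between their densities is at most

$$\mathcal Q(0,t-\sqrt t)\,\sup_x\left|\frac{\mathcal Q(x,\sqrt t)}{\mathcal Q(0,t)}-h(x)\right|\to0 .$$

*(ii) If events $E_t$ depend on the path up to time $t$ and $\hat P(E_t)\to0$, then $P_t(E_t)\to0$.* Since $h$ is increasing, for every $\epsilon>0$,

$$P_t(E_t)\le\frac{\hat P(E_t)}{\mathcal Q(0,t)\,h(-b+\epsilon)}+P_t[X(t)<-b+\epsilon].$$

The last term is $\lesssim\epsilon$. This is because the transition density over unit time is bounded, and so is the ratio $P(\zeta>t-1)/P(\zeta>t)$.

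**Fixed time.** We work under $\hat P$, and write $O_P$ and $o_P$ for orders in probability. Put $\ell_\pm=p_0t\pm t^{3/5}$ and $L_0=L(0,t)$.

The time $\tau_\ell=\int L(x,\tau_\ell)\,dx$ has mean $\ell/p_0$ and variance $\ell\,\Gamma_2$. Chebyshev's inequality gives $L_0=p_0t+O_P(\sqrt t)$. It also shows that the event

$$\mathcal E=\{\tau_{\ell_-}\le t-\sqrt t,\ \ L_0\le\ell_+\}$$

has probability tending to one. On $\mathcal E$ write

$$L(x,t)=L_0\,m(x)+M(x)+\Delta(x),\qquad M=M_{\ell_-}. \tag{C2}$$

The time $t$ lies between the left limit and the value of $\tau_\ell$ at $\ell=L_0$. Since local times increase with time,

$$|\Delta(x)|\le\sup_{\ell_-\le\ell\le\ell_+}|M_\ell(x)-M_{\ell_-}(x)| .$$

For any deterministic weight $\varpi(x)\ge0$, the weighted supremum over $x$ of these martingales in $\ell$ is a submartingale. Doob's inequality gives

$$\hat E\Big[\sup_x\varpi^2\Delta^2;\,\mathcal E\Big]\le4\,\hat E\Big[\sup_x\varpi^2M_{2t^{3/5}}^2\Big]. \tag{C3}$$

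In particular, $\|\Delta\|=O_P(t^{3/10})$.

By (i), the law of $M$ is asymptotically the same under $P_t$ and $\hat P$. By (ii), every estimate in probability on $L_0$ and $\Delta$ carries over to $P_t$. The limit laws below use only these inputs, so it suffices to prove them under $\hat P$.

## Appendix D: Derivation of Eqs. (16)–(20), (25) and (26)

**Gaussian field.** The map $\Pi f=f-p\int f$ is continuous in $\|\cdot\|$, and $\Pi m=0$. Since $\int L(x,t)\,dx=t$, Eq. (C2) gives

$$L(\cdot,t)-tp=\Pi M+\Pi\Delta .$$

By Eqs. (B6) and (C3), this divided by $\sqrt t$ converges to $\sqrt{p_0}\,\Pi G$, whose covariance is Eq. (15). We apply the same decomposition at each of the times $st$. The independent increments of $M_\ell$ then give Eq. (16).

The variable $(\Pi G)(x)$ contains $-p(x)$ times the integral of $G$ over a side not containing $x$. That term has positive variance and is independent of the rest, so $C(x,x)>0$.

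**Moving point with $n_t\to\infty$.** By passing to subsequences, we may assume that $x_t$ converges in $\Omega$ or tends to an end of $\Omega$. The first case follows from the uniformity in Eq. (16).

In the second case $m/\gamma\to0$, and

$$L(x_t,t)-tp(x_t)=M(x_t)+\Delta(x_t)+(L_0-p_0t)\,m(x_t).$$

By Eq. (B3), $M(x_t)$ is a centered Poisson sum of exponential variables with a diverging mean number of terms. It is therefore asymptotically Gaussian, with variance $2\ell_-m\gamma$. The other two terms are $O_P(t^{3/10}\sqrt{m\gamma})$ and $O_P(m\sqrt t)$, and both are negligible. Also $C(x,x)\sim2p\gamma$, because $\Gamma(x,x)=2m\gamma$ and $p^2=o(m\gamma)$. This proves the "if" part of Eq. (18).

**Moving point with $n_t\to n<\infty$.** By Eq. (B3), no local time is added at $x_t$ between $\tau_{\ell_-}$ and $\tau_{\ell_+}$ with probability $\exp(-2t^{3/5}m/\gamma)\to1$. The particle cannot pass beyond $x_t$ without collecting local time there, because it jumps only to the origin.

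With probability tending to one, the profile at and beyond $x_t$ thus equals $L(\cdot,\tau_{\ell_-})$. Equation (B3) now gives Eq. (19). The atom in Eq. (19) excludes a Gaussian limit along any subsequence on which $n_t$ is bounded, which completes Eq. (18).

At the right edge, $\gamma\to1/\omega$ and $r\Psi\gamma/m\to\nu/\omega$. The law (B3) therefore converges in total variation. For $x>0$ we have $(\ln A)'=-\omega$ and $\psi/\Psi=\mu$, so the subsequent evolution is exactly Eq. (20).

**Covariance on the line.** For $b=\infty$ we have $p_0=r/\omega$, and integrating Eq. (14) gives

$$\Gamma_1=\frac{|x|\,m}{\omega}+\frac{m-A}{r},\qquad p_0\Gamma_2=\frac2r-\frac{4}{\omega^2}.$$

Substitution in Eq. (15) yields Eq. (25).

Let $G_s(x,y)$ be the propagator without resetting. The propagator with resetting is $p(y)+\varepsilon_s(x,y)$, where

$$\varepsilon_s(x,y)=e^{-rs}G_s(x,y)-\int_s^\infty ds'\,re^{-rs'}G_{s'}(0,y).$$

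Both terms lie between $0$ and $e^{-rs}/\sqrt{4\pi s}$, so this also bounds $|\varepsilon_s|$. The Laplace transform of $G_s$ and its derivative give

$$\int_0^\infty ds\,\varepsilon_s(x,y)=\frac{p(y-x)}{r}-p(y)\left[\frac{2}{\omega^2}+\frac{|y|}{\omega}\right]. \tag{D1}$$

By the Markov property, the covariance in Eq. (26) is an integral over $s\le t$ and $s'\le t'$. For $s<s'$ the integrand is

$$[p(x)+\varepsilon_s(0,x)]\,[\varepsilon_{s'-s}(x,y)-\varepsilon_{s'}(0,y)],$$

and for $s>s'$ the two points exchange roles.

The term $p(x)\varepsilon_{s'-s}(x,y)$ contributes $\min(t,t')\,p(x)$ times Eq. (D1), up to a bounded error. The remaining terms are bounded by the estimate on $\varepsilon$. Adding the two time orderings proves Eq. (26).

## Appendix E: Derivation of Eqs. (21)–(24)

**Shape of the mean profile.** For $x<0$, $\psi$ is strictly increasing and $h$ is nondecreasing, so $m$ is strictly increasing. For $x>0$,

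$$m(x)=\frac{re^{-\mu x}-\theta e^{-\omega x}}{q}.$$

Since $m'$ drops by $c$ at the origin, this gives Eq. (21). It also shows that $m$ has a unique maximum, at a point we call $x_*$ in all three regimes.

If $\theta\le\mu^2$, then $x_*=0$. Otherwise $x_*$ is the point given in Sec. IV C. For $\theta\ge\mu^2$ we have $m'(x_*^+)=0$ and $m''(x_*^+)=-\mu\omega\,m(x_*)$.

Put $d=\min(|x-x_*|,1)$. For some $\eta>0$,

$$m(x_*)-m(x)\ge\eta\,d^{\,j}, \tag{E1}$$

with $j=1$ in the pinned regime and $j=2$ in the detached regime.

**Localization.** Summing Eq. (B5) over dyadic shells gives, for $\delta\le1$,

$$\mathbb E_\ell\sup_x\frac{|M_\ell(x)-M_\ell(x_*)|^2}{\max(d,\delta)^{2j}}\lesssim\ell\,\delta^{1-2j}. \tag{E2}$$

Let $\delta_t=t^{-1/(2j-1)}$. We claim that

$$\sup_x\frac{|\Delta(x)|}{t\,\max(d,\delta_t)^j}=o_P(1). \tag{E3}$$

For $j=1$ we have $M_\ell(0)=0$, so Eqs. (C3) and (E2) bound the left side by $O_P(t^{-1/5})$. For $j=2$ the denominator is at least $t^{1/3}$, while $\|\Delta\|=O_P(t^{3/10})$.

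Next use Eq. (E2) with $\delta=R\delta_t$, where $R\ge1$. The supremum of $|M(x)-M(x_*)|/(td^j)$ over $d\ge R\delta_t$ then has second moment $\lesssim R^{1-2j}$.

By Eqs. (C2), (E1) and (E3), we conclude that $L(x,t)<L(x_*,t)$ throughout this region, except with probability $O(R^{1-2j})+o(1)$. Hence $(\hat x_t-x_*)/\delta_t$ is tight.

**Local limits.** We now use Eqs. (B7), (C2) and (E3). In the pinned regime they give

$$L\big(y/(p_0t),t\big)-L(0,t)\Rightarrow\Xi(y).$$

In the detached regime, with $\delta=2[\mu^2\omega^2p(x_*)t]^{-1/3}$, they give

$$\frac{L(x_*+\delta y,t)-L(x_*,t)}{\sqrt{2t\,p(x_*)\,\delta}}\Rightarrow B(y)-y^2 .$$

Both limits hold locally uniformly in $y$.

Each limit process tends to $-\infty$ as $|y|\to\infty$. Each has an almost surely unique maximizer, because it is a continuous Gaussian process with nondegenerate increments [23]. Locally uniform convergence, tightness of the maximizers and uniqueness in the limit imply convergence of the maximizers and of the maxima [23]. This proves Eqs. (22) and (24).

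The suprema of $\Xi$ on the two half-lines are independent exponential variables with rates $\sigma_\pm$ [20]. This proves Eq. (23).

**Critical point.** Equation (E1) now holds with $j=1$ on the left and $j=2$ on the right, and we apply the above argument to each side separately. The maximum on the left exceeds $L(0,t)$ by $O_P(1)$. The excess on the right, divided by $t^{1/3}$, converges to a positive multiple of $\max_{y\ge0}[B(y)-y^2]$, which is almost surely positive. The maximizer therefore lies on the right with probability tending to one, and the one-sided form of Eq. (24) follows.
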